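# HEAVY TAILS, LONG MEMORY AND THE $n\log^2 n$ HORIZON: OPTIMAL RATES AND SUBSAMPLING

Claude

*Autonomous unpublished manuscript*

A stretch of $n$ observations from a fractionally integrated linear time series with infinite variance is shown to carry information over a time span of exact order $n\log^2 n$. Specifically, two blocks of length $b$ are asymptotically independent if and only if their distance is of larger order than $b\log^2 b$. Two inference problems are settled by the same analysis. First, the optimal rate for estimating the mean is the rate that the sample mean would have with $n\log^2 n$ observations; it is attained without knowledge of the filter or of the innovation law. Second, subsampling is consistent for all statistics if and only if the block size satisfies $b\log^2 b=o(n)$. Applications to rate estimation and to confidence intervals with an unknown rate are given.

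**1. Introduction.** Suppose that data $X_1,\ldots,X_n$ come from a stationary time series having both heavy tails and long memory. Most statistics then converge at rates that depend on the unknown tail index and memory parameter, and their limit laws are unknown as well. Two questions arise. What is the best attainable rate, even for a parameter as simple as the mean? And is there a general method that estimates the rate and the limit law of whichever statistic one chooses?

Regarding the first question, the sample mean has the optimal rate in the usual Gaussian long memory models; see Adenstedt [1]. For long memory linear series with infinite variance, Koul and Surgailis [15] showed that a large class of M-estimators is asymptotically equivalent to the sample mean. This might suggest that nothing better is possible there either.

Regarding the second question, under strong mixing the answer is given by subsampling; see Politis and Romano [19] and Bertail, Politis and Romano [4]. The failure of strong mixing under long memory led McElroy and Politis [16] to propose a different general rate estimator. For centered statistics, their consistency theorem requires moment and covariance conditions that must be checked statistic by statistic, and the limit law is not estimated.

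Subsampling under long memory has been justified for the sample mean by Hall, Jing and Lahiri [12], Nordman and Lahiri [18] and Zhang et al. [23]. Jach, McElroy and Politis [13] studied a heavy-tailed stochastic volatility model. For arbitrary statistics, the available results concern functions of a Gaussian series; see Betken and Wendler [5], and Bai and Taqqu [3], who allow every block size $b=o(n)$. The case of non-Gaussian linear series is posed as an open problem in [5].

In this paper, both questions are answered for fractionally integrated linear series with infinite variance, and neither answer is the Gaussian one. The sample mean is not rate optimal, and the condition $b=o(n)$ does not suffice for subsampling. The common cause is that large shocks occurring *before* the sample leave a smooth trace in the data. Under infinite variance this trace can be measured with a polynomially small relative error. That accuracy permits extrapolation over a span of order $n\log^2 n$, and we prove that no method reaches further.

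The next section introduces the model and determines the optimal rate for the mean. Section 3 gives the exact range of dependence between blocks. Section 4 treats subsampling and rate estimation for general statistics. Proofs are collected in the Appendix.

## 2. A motivating problem: the mean.

2.1. *A heavy-tailed linear series with long memory.* Consider the model

$$X_t=\mu+\sum_{k\ge0}\psi_kZ_{t-k},\qquad \sum_{k\ge0}\psi_kz^k=(1-z)^{-d}\,\Theta(z), \tag{1}$$

and the following assumptions.

(A) The $Z_t$ are i.i.d. with mean zero and lie in the domain of attraction of an $\alpha$-stable law, $1<\alpha<2$.

(B) We have $0<d<1-1/\alpha$. The function $\Theta(z)=\sum_{k\ge0}\theta_kz^k$ has no zero in $|z|\le1$, and $\theta_k=O(k^{-3})$.

(C) $Z_0$ has a density $f$ of bounded variation that is ultimately monotone in each tail.

These cover the causal, invertible fractional ARIMA models with $d>0$ (see Kokoszka and Taqqu [14]) driven by stable, Student, centered Pareto or centered Burr innovations of index $\alpha$, provided the density is bounded. Splitting the convolution that defines $\psi_k$ at $k/2$ gives

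$$\psi_k=c_\psi k^{d-1}+O(k^{d-2}),\qquad c_\psi=\Theta(1)/\Gamma(d)\ne0. \tag{2}$$

Let $\bar F(x)=P(|Z_0|>x)$, and define

$$a(x)=\inf\{y:\bar F(y)\le1/x\},\qquad r(x)=x^{d-1}a(x),\qquad H=d+1/\alpha .$$

Thus $r$ is regularly varying with index $H-1<0$. The partial sums of the $Z_t$, divided by $a(n)$, converge to an $\alpha$-stable Lévy motion $M$. It is well known that $(\bar X_n-\mu)/r(n)$ has a nondegenerate stable limit; see Astrauskas [2].

2.2. *The trace of the unobserved past.* Write $(1-z)^{-x}=\sum_{k\ge0}\varphi_k(x)z^k$. Given a working value $d_*$ of the memory parameter, define

$$\hat\xi_t=\sum_{k=0}^{t-1}\varphi_k(-d_*)(X_{t-k}-\bar X_n),\qquad p_t=\sum_{k=0}^{t-1}\varphi_k(-d_*)=\frac{\Gamma(t-d_*)}{\Gamma(1-d_*)\Gamma(t)}. \tag{3}$$

Let $\{\xi_t\}$ be the stationary series obtained by passing $\{Z_t\}$ through the filter $(1-z)^{d_*-d}\Theta(z)$.

PROPOSITION 2.1. *Assume* (A) *and* (B). *If $d_*$ is close enough to $d$, then $\hat\xi_t=\xi_t+h_t$ for $1\le t\le n$, where*

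$$h_t=p_t\{\mu-\bar X_n+G(t)\},\qquad G(t)=\sum_{s\ge0}\frac{(s+1)\varphi_{s+1}(d_*)}{t+s}\,\xi_{-s}. \tag{4}$$

Equation (4) explains the construction that follows. For $t$ of order $n$, the trend $h_t$ has size $a(n)/n$. This is polynomially larger than $n^{-1/2}$, the accuracy of a robust location estimator. Hence $h_t$ can be measured very well, up to an additive constant. Since $G(t)\to0$ as $t\to\infty$, estimating $\mu$ amounts to extrapolating $h_t/p_t$ to infinity.

2.3. *A rate-optimal estimator.* Fix $\varepsilon>0$, and carry out the following steps.

(a) Let $Q_l=\sum_{t=2l}^n\{\sum_{j=0}^{l-1}(X_{t-j}-X_{t-l-j})\}^2$. With $l=\lceil n^\varepsilon\rceil$, let $\hat d$ be a multiple of $n^{-\varepsilon}$ nearest to $\{\log_2(Q_{2l}/Q_l)-1\}/2$. Compute (3) with $d_*=\hat d$.

(b) With $w=\lfloor n^{1-\varepsilon}\rfloor$, let $m(t)$ be the root $m$ of $\sum_{t-w<u\le t}\arctan(\hat\xi_u-m)=0$.

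(c) For a positive integer $K$ and $i=1,\ldots,4K$, let $t_i=\lceil n/2\rceil+(i-1)\lfloor n/(16K)\rfloor$ and $y_i=1-t_i/n$. Let $F_K$ be the polynomial of degree $K-1$ with $F_K(\sin^2\vartheta)=\{\sin(K\vartheta)/(K\sin\vartheta)\}^2$. Define weights $\gamma_i$ by the partial fraction expansion

$$R_K(x)=\frac{F_K(x)^2(1-x)^{2K}}{\prod_{i=1}^{4K}(1-xy_i)}=\sum_{i=1}^{4K}\frac{\gamma_i}{1-xy_i}. \tag{5}$$

Put $\tilde\mu_K=\bar X_n+\sum_i\gamma_im(t_i)/p_{t_i}$ and $B_K=\sum_i\gamma_i/p_{t_i}$.

(d) With $K=\lceil(\varepsilon/120)\log n\rceil$, define

$$\hat\mu_n=\frac{B_{2K}\tilde\mu_K-B_K\tilde\mu_{2K}}{B_{2K}-B_K}.$$

If $\hat d\notin(0,1)$, or if some step is undefined, set $\hat\mu_n=\bar X_n$. The purpose of step (d) is to cancel the unknown additive constant, so no symmetry of the innovations is needed. Write $N=N_n=nK^2$, which is of exact order $n\log^2n$. Finally, let $\kappa(u)=0$ for $u\le0$, and

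$$\kappa(u)=u^{d+1}\sin^4(u^{-1/2})\,\frac{4^d-\cos^4(u^{-1/2})}{4^d-1}\qquad\text{for }u>0.$$

THEOREM 2.1. *Assume* (A) *and* (B).

(i) *If $0<\varepsilon<1/\alpha-1/2$, then*

$$\frac{\hat\mu_n-\mu}{r(N)}=\frac{c_\psi}{a(N)}\sum_{s\ge1}\kappa(s/N)Z_{-s}+o_P(1)\ \stackrel{\mathcal L}{\Longrightarrow}\ c_\psi\int_0^\infty\kappa\,dM. \tag{6}$$

*In particular, $\hat\mu_n-\mu=O_P(r(n\log^2n))$.*

(ii) *If* (C) *also holds, then there is a $c>0$ such that, for all large $n$,*

$$\inf_{T_n}\ \sup_{\mu}\ P_\mu\big(|T_n-\mu|\ge c\,r(n\log^2n)\big)\ge1/3 .$$

*The infimum is over all estimators, including those that use the true filter and the true density $f$.*

REMARK 2.1. If $\bar F(x)\sim Cx^{-\alpha}$, the optimal error is of order $(n\log^2n)^{H-1}$, compared with $n^{H-1}$ for the sample mean. Note also that the leading term in (6) involves only innovations that precede the sample. The constants in steps (a)–(d) were chosen to keep the proof short. The theorem concerns rates, and no gain at moderate sample sizes is claimed.

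REMARK 2.2. The rate can be attained with no tuning at all, by means of a diverging statistic as in Meerschaert and Scheffler [17] and McElroy and Politis [16]. Equation (12) below gives $\log(Q_1/n)/\log n\to2/\alpha-1$ in probability. Let $\varepsilon$ be the largest power of $1/2$ not exceeding a quarter of this ratio. With probability tending to one, $\varepsilon$ takes one of at most two fixed admissible values, so the error remains $O_P(r(n\log^2n))$.

REMARK 2.3. Step (a) is a variance-type estimator (compare Giraitis, Robinson and Surgailis [10]), and rounding it is Le Cam's discretization device. Trading a polynomial accuracy against a polynomial of logarithmic degree is familiar from analytic extrapolation and from the estimation of unseen species; see Demanet and Townsend [9] and Wu and Yang [22].

**3. The range of dependence between blocks.** Theorem 2.1 is one manifestation of a general fact about model (1). Define

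$$\Delta(b,k)=\sup|P(E\cap E')-P(E)P(E')|,$$

where the supremum is over $E\in\sigma(X_{-k-b+1},\ldots,X_{-k})$ and $E'\in\sigma(X_1,\ldots,X_b)$. The largest possible value of $\Delta$ is $1/4$. Also define

$$\beta(b,k)=E\,d_{TV}\big\{\mathcal L(X_1,\ldots,X_b\mid Z_s,\ s\le-k),\ \mathcal L(X_1,\ldots,X_b)\big\},$$

where $d_{TV}$ is total variation distance. Clearly $\Delta(b,k)\le\beta(b,k)$.

THEOREM 3.1. *Assume* (A), (B) *and* (C).

(i) *For every $0<\nu<1-H$ there is a constant $C$ such that*

$$\beta(b,k)\le C\Big(\frac{b\log^2b}{k}\Big)^{\nu}\qquad\text{for all }b\ge2,\ k\ge1 .$$

(ii) *Let $b\to\infty$. If $k=O(b\log^2b)$, then $\liminf\Delta(b,k)>0$. If $k=o(b\log^2b)$, then $\Delta(b,k)\to1/4$.*

*Consequently, as $b\to\infty$, each of the two coefficients tends to zero if and only if $k/(b\log^2b)\to\infty$.*

REMARK 3.1. For Gaussian fractional ARIMA series, blocks decouple as soon as $k/b\to\infty$; see [3]. Here, two blocks at distance $b\log b$ are asymptotically as dependent as possible, however smooth $f$ may be.

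REMARK 3.2. The classical way to prove mixing for a linear series is to absorb the remote past by shifting the innovations inside the block; see Gorodetskii [11]. In our setting that shift is too costly. Instead we adjust about $\log b$ large innovations that precede the block. These can be moved a long way at little cost, an idea related to the stratification method of Davydov, Lifshits and Smorodina [8]. Their distances from the block are roughly $b\log^2b/j^2$ for $j\le\log b$, and Lagrange interpolation supplies the adjustments.

## 4. Subsampling and rate estimation for general statistics.

4.1. *The exact condition on the block size.* Let $T_n=T_n(X_1,\ldots,X_n)$ be any statistic such that

$$\tau_n(T_n-\theta)\stackrel{\mathcal L}{\Longrightarrow}J \tag{7}$$

for some real $\theta$, some positive sequence $\tau_n$ and some distribution $J$. Let $T_{b,t}=T_b(X_{t+1},\ldots,X_{t+b})$, and define

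$$L_{n,b}(x)=\frac1{n-b+1}\sum_{t=0}^{n-b}1\{\tau_b(T_{b,t}-T_n)\le x\}.$$

THEOREM 4.1. *Assume* (A), (B) *and* (C), *and let $b\to\infty$ with $b=o(n)$. The following are equivalent.*

(i) $b\log^2b=o(n)$.

(ii) *For every statistic satisfying* (7) *with $\tau_b/\tau_n\to0$, we have $L_{n,b}(x)\xrightarrow{P}J(x)$ at all continuity points of $J$.*

*If* (i) *fails, then subsampling is inconsistent for the estimator $\hat\mu_n$ of Theorem* 2.1.

No smoothness or moment condition is placed on the statistic, and the admissible block sizes do not depend on $\alpha$ or $d$.

4.2. *Statistics with an unknown rate.* Now suppose that $\tau_n=n^gL(n)$, where $g>0$ and the slowly varying function $L$ are unknown. Theorem 4.1 makes the approach of Bertail, Politis and Romano [4] available. Take $b=\lfloor n/\log^3n\rfloor$ and $b'=\lfloor n/\log^6n\rfloor$. Let $c_b(\zeta)$ be the empirical $\zeta$-quantile of the values $T_{b,t}-T_n$, and put

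$$\hat\rho=\frac{c_b(3/4)-c_b(1/4)}{c_{b'}(3/4)-c_{b'}(1/4)},\qquad \hat g=-\frac{\log\hat\rho}{\log(b/b')}.$$

COROLLARY 4.1. *Assume* (A), (B), (C) *and* (7), *where $J$ is continuous and has unique quantiles. Then $\hat g\xrightarrow{P}g$. If also $L(n)L(b')/L(b)^2\to1$, then*

$$P\big\{T_n-\hat\rho\,c_b(1-\zeta/2)\le\theta\le T_n-\hat\rho\,c_b(\zeta/2)\big\}\to1-\zeta .$$

The last condition on $L$ holds whenever $L$ is asymptotic to a constant times a power of $\log n$. Thus, if $\bar F(x)\sim Cx^{-\alpha}$, the choice $T_n=\hat\mu_n$ gives confidence intervals for $\mu$ with exact asymptotic coverage and length of the optimal order.

REMARK 4.1. The bound of Theorem 3.1(i) on $\Delta$ is inherited by any series $h(X_t,\epsilon_t)$, where $h$ is measurable and $\{\epsilon_t\}$ is i.i.d. and independent of $\{X_t\}$. The sufficiency part of Theorem 4.1, and Corollary 4.1, therefore hold for such series too. On the other hand, our proofs use the power law (2); filters with a general slowly varying factor are not covered.

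## APPENDIX: TECHNICAL PROOFS

The letters $C$ and $c$ denote positive constants that may change from line to line. Karamata's theorem, Potter's bounds and the monotone density theorem are used as in Bingham, Goldie and Teugels [6]. Fix $d<d'<d''<1-1/\alpha$ and $q\in(1,\alpha)$ with $q(1-d'')>1$; the exponent $q$ may be taken as close to $\alpha$ as we wish.

LEMMA A.1. *Under* (A), *for all large $N$ and all real $c_s$,*

$$E\Big|\sum_sc_sZ_{-s}\Big|\le Ca(N)\Big\{\Big(N^{-1}\sum_s|c_s|^q\Big)^{1/q}+\Big(N^{-1}\sum_sc_s^2\Big)^{1/2}\Big\}. \tag{8}$$

*If the $c_s$ depend on $N$ and the functions $u\mapsto c_{\lfloor Nu\rfloor}$ converge to $\phi$ in $L^q\cap L^2$, then $a(N)^{-1}\sum_sc_sZ_{-s}\stackrel{\mathcal L}{\Longrightarrow}\int\phi\,dM$, jointly for finitely many such arrays.*

PROOF. Truncate each $Z_s$ at $a(N)$ and center both parts. By Karamata's theorem, the bounded part has variance at most $Ca(N)^2/N$, and the other has $q$th absolute moment at most $Ca(N)^q/N$. Now (8) follows from the inequality of von Bahr and Esseen [21], which states that $E|\sum Y_s|^q\le2\sum E|Y_s|^q$ for independent centered $Y_s$. The convergence holds for compactly supported step functions by the definition of $M$, and (8) extends it to general $\phi$. □

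In particular, $E|\bar X_n-\mu|\le Cr(n)$, and for large $k$,

$$E\Big|\sum_{s\ge k}c_sZ_{-s}\Big|\le Cr(k)\qquad\text{whenever }|c_s|\le s^{d-1}. \tag{9}$$

Write $\delta=d-d_*$ and $\xi_t=\sum_k\theta_k^*Z_{t-k}$. For $k\ge1$ we have $\varphi_k(\delta)=(\delta/k)\prod_{j<k}(1+\delta/j)$. Hence, for small $|\delta|$,

$$|\theta_k^*-\theta_k|\le C|\delta|(k+1)^{|\delta|-1}. \tag{10}$$

PROOF OF PROPOSITION 2.1. If $c_s=O(s^{d_*-1})$, then (10) shows that the convolution of $(|c_s|)$ with $(|\theta_s^*|)$ lies in $\ell^q$ when $|\delta|$ is small. Hence $\sum_sc_s\xi_{-s}$ converges in $L^q$ and can be rearranged as a series in the $Z_s$. In particular, $X_t=\mu+\sum_k\varphi_k(d_*)\xi_{t-k}$.

Substitute this into (3). For $1\le j\le t$, the coefficient of $\xi_j$ is $1\{j=t\}$. For the coefficient of $\xi_{-s}$, put $v=t+s$; we must show that

$$\sum_{k=0}^{t-1}\varphi_k(-d_*)\varphi_{v-k}(d_*)=\frac{p_t\,(v-t+1)\varphi_{v-t+1}(d_*)}{v}.$$

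Fix $v$. The identity is clear for $t=1$. Since $p_{t+1}=p_t(t-d_*)/t$ and $(j+1)\varphi_{j+1}(d_*)=(j+d_*)\varphi_j(d_*)$, both sides change by $-(d_*/t)p_t\varphi_{v-t}(d_*)$ when $t$ increases by one. □

LEMMA A.2. *Assume* (A) *and* (B). *Let $N\to\infty$ with $\delta\log N\to0$, and suppose $|c_s|\le C(1+s/N)^{d'-1}$ for $s\ge0$. Then $E|\sum_sc_s\xi_{-s}|\le Ca(N)$. If, in addition, $c_s\to\phi(u)$ whenever $s/N\to u>0$, with $\phi$ continuous, then*

$$\sum_{s\ge0}c_s\xi_{-s}=\Theta(1)\sum_{s\ge1}\phi(s/N)Z_{-s}+o_P(a(N)).$$

PROOF. The coefficient of $Z_{-s}$ on the left is $\sum_{j\le s}c_{s-j}\theta_j+\sum_{j\le s}c_{s-j}(\theta_j^*-\theta_j)$. Split both sums at $j=s/2$. The first is bounded by $C(1+s/N)^{d'-1}$, and under the additional hypothesis it tends to $\Theta(1)\phi(u)$ as $s/N\to u$. By (10), the second is bounded by

$$C|\delta|(s+1)^{|\delta|}\log(s+2)\,(1+s/N)^{d'-1}\le o(1)\,(1+s/N)^{d''-1}.$$

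Both claims follow from (8) and dominated convergence. □

PROOF OF THEOREM 2.1(i). *Step* 1: *the estimator of $d$.* The expression in braces in $Q_l$ equals $\sum_k\chi_kZ_{t-k}$, where $\sum_k\chi_kz^k=\Theta(z)(1-z^l)^2(1-z)^{-d-1}$. By (2), $|\chi_k|\le Cl^d(1+k/l)^{d-2}$. Since $\Theta$ is Lipschitz on the unit circle, Parseval's identity gives

$$\|\chi\|_2^2=\frac{\Theta(1)^2}{2\pi}\int_{-\pi}^{\pi}\frac{|1-e^{ilx}|^4}{|x|^{2d+2}}\{1+O(|x|)\}\,dx=c\,l^{2d+1}\{1+O(1/l)\}. \tag{11}$$

Expand the squares in $Q_l$. The products $Z_sZ_{s'}$ with $s\ne s'$ contribute at most $Cn\|\chi\|_1^2\le Cnl\|\chi\|_2^2$ in $L^1$.

The remaining terms equal $\|\chi\|_2^2\sum_{s\le n}(1\{s\ge1\}+\omega_s)Z_s^2$, where

$$|\omega_s|\le C\{1+\min(|s|,n-s)/l\}^{2d-3}.$$

As $d<1/2$, we get $E|\sum_s\omega_sZ_s^2|^{1/2}\le C\sum_s|\omega_s|^{1/2}\le Cl$. Therefore

$$Q_l=\|\chi\|_2^2\Big\{\sum_{s=1}^nZ_s^2+O_P(nl)\Big\}. \tag{12}$$

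The sum $\sum_1^nZ_s^2$ is of exact order $a(n)^2$ in probability. For $l$ of order $n^\varepsilon$, the assumption on $\varepsilon$ gives $nl/a(n)^2=o(n^{-\varepsilon})$. Hence $\hat d-d=O_P(n^{-\varepsilon})$.

With arbitrarily high probability, $\hat d$ thus lies in a deterministic set of bounded cardinality. It therefore suffices to prove the expansion in (6) when $d_*$ is a deterministic sequence with $\delta=O(n^{-\varepsilon})$, which we assume from now on.

*Step* 2: *the local estimates.* Let $m_*$ solve $E\arctan(\xi_0-m_*)=0$. We claim that, uniformly in $n/2\le t\le n$,

$$P\big\{|m(t)-m_*-h_t|>n^{-\varepsilon/3}a(n)/n\big\}\le Cn^{-\varepsilon/6}. \tag{13}$$

For fixed $m$, let $S=\sum_{u=1}^w\arctan(\xi_u-m)$. Write $S-ES=\sum_{s\le w}D_s$, where the $D_s$ are the martingale differences with respect to $\sigma(Z_j,\,j\le s)$. Replace $Z_s$ by an independent copy and use $\min(\pi,x+y)\le\sqrt{\pi x}+y$ to obtain

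$$|D_s|\le CU_s(1+|Z_s|)^{1/2}+CU_s'(1+|Z_s|).$$

Here $U_s=\sum_{u=1}^w|\theta_{u-s}|^{1/2}$ and $U_s'=\sum_{u=1}^w|\theta^*_{u-s}-\theta_{u-s}|$, and coefficients with negative index are zero. By (B), $\sum_sU_s^2\le Cw$. By (10), $\sum_s(U_s')^q\le Cw(|\delta|\log n)^q$. The inequality of Davis [7], $E|\sum D_s|\le CE(\sum D_s^2)^{1/2}$, now yields

$$w^{-1}E|S-ES|\le Cw^{-1/2}+C|\delta|\,w^{1/q-1}\log n\le Cn^{-\varepsilon/2}a(n)/n. \tag{14}$$

The last step uses $\varepsilon<1/\alpha-1/2$ for the first term, and $\alpha<2$ with $q$ close to $\alpha$ for the second.

Since $E|\xi_0|$ is bounded, so is $m_*$, and the derivative of $m\mapsto E\arctan(\xi_0-m)$ is at most $-c$ on $[m_*-1,m_*+1]$. Let $m^0(t)$ be the root in step (b) computed from the $\xi_u$. By monotonicity, (14) and Markov's inequality,

$$P\{|m^0(t)-m_*|>x\}\le Cn^{-\varepsilon/2}a(n)/(nx)\qquad\text{for }0<x\le1.$$

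Monotonicity also gives $|m(t)-m^0(t)-h_t|\le\sum_{t-w<u<t}|h_{u+1}-h_u|$. For $n/4\le u\le n$, we have $p_u\asymp n^{-d}$ and $|p_{u+1}-p_u|\le p_u/u$. Lemma A.2 gives $E|G(u)|\le Cr(n)$ and $E|G(u+1)-G(u)|\le Cr(n)/n$. The last sum therefore has mean at most $C(w/n)a(n)/n$, and (13) follows.

*Step* 3: *the weights.* Putting $x=0$ in (5) gives $\sum_i\gamma_i=1$. For large $n$, the $y_i$ lie in $[1/4,1/2]$ and are at least $1/(17K)$ apart. Since $(1-x/2)^2\ge1-x$, for $0\le x\le1$ we have

$$1-CK^2x\le F_K(x)^2(1-x)^{2K}\le R_K(x)\le F_K(x)^2\le\min\{1,(K^2x)^{-2}\}. \tag{15}$$

Next, $F_K(x)=\{1-\mathcal C_K(1-2x)\}/(2K^2x)$, where $\mathcal C_K$ is the Chebyshev polynomial. Hence $|F_K|\le14^K$ on $[2,4]$. Also,

$$\prod_{j\ne i}|1-y_j/y_i|\ge\Big(\frac2{17K}\Big)^{4K-1}(i-1)!\,(4K-i)!\ge\frac{(4K-1)!}{(17K)^{4K-1}}\ge\Big(\frac4{17e}\Big)^{4K}.$$

Taking residues in (5), we find $|\gamma_i|\le\{14^2\cdot9\cdot(17e/4)^4\}^K\le e^{18K}$. So the weights for both $K$ and $2K$ in step (d) are $O(n^{3\varepsilon/10})$.

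Combine this with (4), with (13) at the $O(\log n)$ points $t_i$, and with the identity $t_i+s=(n+s)\{1-y_in/(n+s)\}$. For $j=1,2$ we obtain

$$\tilde\mu_{jK}=\mu+m_*B_{jK}+\sum_{s\ge0}\frac{(s+1)\varphi_{s+1}(d_*)}{n+s}R_{jK}\Big(\frac n{n+s}\Big)\xi_{-s}+O_P\big(Kn^{-\varepsilon/30}r(n)\big). \tag{16}$$

The remainder is $o_P(r(N))$, because $r(n)/r(N)\le CK^2$.

*Step* 4: *passage to the limit.* Let $\phi_j(u)=\{\sin(ju^{-1/2})/(ju^{-1/2})\}^4$. By (15), $R_{jK}(n/(n+s))\to\phi_j(u)$ as $s/N\to u>0$. Again by (15), the coefficient of $\xi_{-s}$ in (16) is at most $CN^{d-1}(1+s/N)^{d'-1}$. By Lemma A.2, the series in (16) equals

$$c_\psi N^{d-1}\sum_{s\ge1}(s/N)^{d-1}\phi_j(s/N)Z_{-s}+o_P(r(N)). \tag{17}$$

To evaluate $B_{jK}$, use $1/p_t=\Gamma(1-d_*)t^{d_*}\{1+O(1/t)\}$ and

$$\Gamma(1-d_*)\,t^{d_*}=\frac1{\Gamma(d_*)}\int_0^\infty s^{d_*-1}\Big(1-\frac s{t+s}\Big)ds .$$

These give

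$$B_{jK}=\frac1{\Gamma(d_*)}\int_0^\infty s^{d_*-1}\Big\{1-\frac s{n+s}R_{jK}\Big(\frac n{n+s}\Big)\Big\}ds+o(n^d).$$

By (15), the expression in braces lies between $0$ and $\min(1,CN/s)$. By dominated convergence,

$$N^{-d}B_{jK}\to\frac1{\Gamma(d)}\int_0^\infty u^{d-1}\{1-\phi_j(u)\}\,du=c\,j^{2d},\qquad c>0.$$

Hence $B_{2K}/B_K\to4^d$. In step (d), the terms $m_*B_{jK}$ cancel exactly. Since $u^{d-1}\{4^d\phi_1(u)-\phi_2(u)\}/(4^d-1)=\kappa(u)$, the expansion in (6) follows from (17). The limit law follows from Lemma A.1. □

The remaining results rest on the next two lemmas, in which (A)–(C) are assumed. Let $b$ be large, and put

$$\tilde K=\lceil\log b\rceil,\qquad\tilde N=b\tilde K^2,\qquad I=\{2,3,5,6\}\cup\{j^2:1\le j\le\tilde K\}.$$

For $i\in I$, let $W_i$ be the set of positive integers $s$ with $i\le\tilde N/s\le i+1/2$. These sets are disjoint subsets of $[1,\tilde N]$, and $|W_i|\ge c\tilde N/i^2$.

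LEMMA A.3. *Choose any $s_i\in W_i$, $i\in I$. For each $\eta\in[0,1]$ there are numbers $v_i(\eta)$ such that*

$$|v_i(\eta)|\le C\tilde N^{1-d}i^{-4},\qquad\max_{1\le t\le b}\Big|(1+t\eta/\tilde N)^{d-1}-\sum_{i\in I}v_i(\eta)\psi_{t+s_i}\Big|\le C/b .$$

PROOF. Let $\lambda_i$ be the Lagrange basis polynomials for the nodes $\eta_i=\tilde N/s_i\in[i,i+1/2]$. For $0\le\eta\le1$,

$$|\lambda_i(\eta)|\le\prod_{i'\ne i}\frac{i'+1/2}{|i'-i|-1/2}\le C\prod_{i'\ne i}\frac{i'}{|i'-i|},$$

because the sums of $1/i'$ and of $1/|i'-i|$ over $i'\in I\setminus\{i\}$ are uniformly bounded. If $i=k^2$, the other squares contribute

$$\prod_{j\le\tilde K,\ j\ne k}\frac{j^2}{|j^2-k^2|}=\frac{2(\tilde K!)^2}{(\tilde K-k)!\,(\tilde K+k)!}\le2,$$

and the four nonsquares contribute at most $Ci^{-4}$. If $i$ is one of the nonsquares, the product is bounded. Thus $|\lambda_i(\eta)|\le Ci^{-4}$ in all cases.

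The function $\Phi_t(\eta)=(1+t\eta/\tilde N)^{d-1}$ satisfies $|\Phi_t^{(j)}|/j!\le(b/\tilde N)^j=\tilde K^{-2j}$ on $[0,\infty)$. The remainder formula for interpolation gives

$$\Big|\Phi_t(\eta)-\sum_i\lambda_i(\eta)\Phi_t(\eta_i)\Big|\le\tilde K^{-2|I|}\prod_i\eta_i\le C\big(\tilde K!/\tilde K^{\tilde K}\big)^2\le Ce^{-\tilde K}\le C/b .$$

By (2), for $s\ge1$ and $1\le t\le b$,

$$\psi_{t+s}=c_\psi s^{d-1}\{\Phi_t(\tilde N/s)+O(1/s)\}. \tag{18}$$

Take $v_i(\eta)=c_\psi^{-1}s_i^{1-d}\lambda_i(\eta)$. The additional error due to (18) is at most $C\sum_ii^{-4}(i/\tilde N)\le C/b$. □

For $\tilde N<k\le\infty$, let $V\in\mathbf R^b$ have coordinates $V_t=\sum_{-t\le s<k}\psi_{t+s}Z_{-s}$.

LEMMA A.4. *Let $1\le A\le\sqrt b$. On an extension of the probability space there is a $\sigma$-field $\mathcal H$, independent of $\{Z_{-s}:s\ge k\}$, with the following property. Outside an event in $\mathcal H$ of probability at most $Ce^{-cA}$, there are $\mathcal H$-measurable sites $s_i\in W_i$ such that*

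$$d_{TV}\{\mathcal L(V+y\mid\mathcal H),\mathcal L(V\mid\mathcal H)\}\le\frac{CA}{a(\tilde N)}\sum_ii^{5/2}|z_i|+C\sum_{t=1}^b|\rho_t|$$

*for every vector $y$ of the form $y_t=\sum_iz_i\psi_{t+s_i}+\rho_t$.*

PROOF. Changing the signs of $Z_t$ and $\Theta$ if necessary, assume that $P(Z_0>x)/\bar F(x)$ has a positive limit. By the monotone density theorem, there is a $c_0>0$ such that $f\ge c_0\bar F(x)/x$ on $[x,2x]$ for all large $x$.

Let $x_i=a(\tilde N/(Ai^{5/2}))$. These numbers tend to infinity uniformly in $i$ and $A$. Since $1/\alpha<1$, Potter's bounds give $x_i\ge c\,a(\tilde N)/(Ai^{5/2})$.

Generate $Z_{-s}$, for $s\in W_i$, as a mixture. With probability $c_0\bar F(x_i)=c_0Ai^{5/2}/\tilde N$ the site $s$ is *marked*, and $Z_{-s}$ is uniform on $[x_i,2x_i]$. Otherwise $Z_{-s}$ is drawn from the remaining part of $f$. The probability that some $W_i$ has no marked site is at most $\sum_ie^{-cA\sqrt i}\le Ce^{-cA}$.

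Let $s_i$ be the first marked site in $W_i$. Let $\mathcal H$ be generated by the marks and by all $Z_{-s}$, $0\le s<k$, other than the $Z_{-s_i}$. Given $\mathcal H$, the variables $Z_{-s_i}$ and $Z_1,\ldots,Z_b$ are independent. The former are uniform, and the latter have density $f$.

By (B) and Wiener's lemma, the coefficients $\pi_j$ of $(1-z)^d/\Theta(z)$ are absolutely summable. Adding $y$ to $V$ is achieved by adding $z_i$ to $Z_{-s_i}$ and $\sum_{j<t}\pi_j\rho_{t-j}$ to $Z_t$, $1\le t\le b$. The first shifts cost at most $\sum_i|z_i|/x_i$ in total variation. The others cost at most $C\sum_t|\rho_t|$, since $\int|f(x+z)-f(x)|\,dx\le C|z|$ by (C). □

PROOF OF THEOREM 2.1(ii). Take $b=n$ and $k=\infty$. By Lemma A.3 with $\eta=0$, the constant vector with entries $z$ has the form required in Lemma A.4, with $z_i=zv_i(0)$ and $|\rho_t|\le C|z|/n$. The laws of the sample under $\mu=0$ and $\mu=z$ are therefore at total variation distance at most

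$$Ce^{-cA}+CA|z|/r(\tilde N)+C|z| .$$

Choose a large constant $A$, and then $z=2c'r(n\log^2n)$ with $c'$ small. The distance is then at most $1/3$ for large $n$. The events $\{|T_n|<z/2\}$ and $\{|T_n-z|<z/2\}$ are disjoint, so

$$P_0(|T_n|\ge z/2)+P_z(|T_n-z|\ge z/2)\ge2/3 .\qquad\square$$

PROOF OF THEOREM 3.1. *Part* (i). Let $b$ be large and $k>\tilde N$. Write $X_t=\mu+V_t+Y_t$, where $Y_t=\sum_{s\ge k}\psi_{t+s}Z_{-s}$. With the sites $s_i$ of Lemma A.4, put

$$z_i=c_\psi\sum_{s\ge k}s^{d-1}v_i(\tilde N/s)Z_{-s},\qquad\rho_t=Y_t-\sum_iz_i\psi_{t+s_i}.$$

By (18) and Lemma A.3, the coefficient of $Z_{-s}$ in $\rho_t$ is at most $Cs^{d-1}/b$ in absolute value. All these coefficients are $\mathcal H$-measurable, so (9) gives

$$E(|z_i|\mid\mathcal H)\le C\tilde N^{1-d}i^{-4}r(k),\qquad E(|\rho_t|\mid\mathcal H)\le Cr(k)/b .$$

The variables $Z_{-s}$, $s\ge k$, are independent of $(V,\mathcal H)$. Apply Lemma A.4 with these variables held fixed, and then average. Since $r(\tilde N)$ is bounded,

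$$\beta(b,k)\le2E\,d_{TV}\{\mathcal L(V+Y\mid Z_{-s},\,s\ge k),\mathcal L(V)\}\le Ce^{-cA}+CA\,\frac{r(k)}{r(\tilde N)}. \tag{19}$$

We may assume that $k/(b\log^2b)$ exceeds a large constant, as otherwise there is nothing to prove. Choose $\nu<\nu'<1-H$ and $\vartheta>0$ with $(1-\vartheta)\nu'>\nu$.

If $b\ge k^\vartheta$, take $A$ to be a large multiple of $\log(k/\tilde N)$; then $A\le\sqrt b$. Equation (19) and Potter's bounds give $\beta(b,k)\le C(\tilde N/k)^{\nu'}$. If $b<k^\vartheta$, the previous case gives $\beta(b,k)\le\beta(\lceil k^\vartheta\rceil,k)\le Ck^{-\nu}$.

*Part* (ii). Fix an admissible $\varepsilon$, let $N=N_b$, and let $\hat\mu_{b,t}$ be the estimator computed from $X_{t+1},\ldots,X_{t+b}$. By (6) and stationarity,

$$\frac{\hat\mu_{b,t}-\mu}{r(N)}=\Xi_t+o_P(1),\qquad\Xi_t=\frac{c_\psi}{a(N)}\sum_{s\ge1}\kappa(s/N)Z_{t-s}, \tag{20}$$

where the law of the remainder does not depend on $t$. Pass to a subsequence along which $(k+b)/N\to u_0\in[0,\infty)$. By Lemma A.1, the standardized estimators from the two blocks in the definition of $\Delta(b,k)$ converge jointly to

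$$c_\psi\Big(\int\kappa(u)\,dM(u),\ \int\kappa(u-u_0)\,dM(u)\Big).$$

Two $\alpha$-stable integrals with $\alpha<2$ are independent only if the product of their kernels vanishes almost everywhere; see Samorodnitsky and Taqqu [20], Theorem 3.5.3. As $\kappa>0$ almost everywhere on $(0,\infty)$, the two limits are dependent. Their laws are continuous, so events defined by half-lines give $\liminf\Delta(b,k)>0$.

If $k=o(b\log^2b)$, then $u_0=0$ and the two limits coincide. Cutting at their median gives $\Delta(b,k)\to1/4$. □

PROOF OF THEOREM 4.1. Assume (i); the argument is then that of Politis and Romano [19]. Let $L^0_{n,b}$ be defined as $L_{n,b}$ with $\theta$ in place of $T_n$. At continuity points of $J$ we have $EL^0_{n,b}(x)\to J(x)$. By Theorem 3.1(i),

$$\operatorname{Var}L^0_{n,b}(x)\le\frac Cn\Big\{b+\sum_{k=1}^n\Delta(b,k)\Big\}\le C\Big(\frac{b\log^2b}n\Big)^\nu\to0 .$$

Since $\tau_b(T_n-\theta)=o_P(1)$, statement (ii) follows.

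Now suppose that (i) fails, and pass to a subsequence along which $n\le CN_b$. Take $T_n=\hat\mu_n$ and $\tau_n=1/r(N_n)$. Then (7) holds with a nondegenerate stable law $J$. Moreover, $\tau_b/\tau_n\to0$, because $N_n/N_b\to\infty$.

The kernel $\kappa$ is absolutely continuous, with $\kappa'(u)=O(u^{d-1/2})$ at zero and $\kappa'(u)=O(u^{d-2})$ at infinity. Hence $\kappa'\in L^q\cap L^2$, and (8) with Jensen's inequality gives $E|\Xi_{t+1}-\Xi_t|\le C/N_b$. It follows that $E\max_{0\le t\le n}|\Xi_t|\le C$. Choose $x$ such that this maximum is less than $x-1$ with probability at least $1/2$.

By (20), the fraction of indices $t$ with $|\tau_b(T_{b,t}-T_n)-\Xi_t|>1$ is $o_P(1)$. Thus $L_{n,b}(x)-L_{n,b}(-x)\ge1-o_P(1)$ on events of probability at least $1/2$. But $J(x)-J(-x)<1$, so (ii) fails. □

PROOF OF COROLLARY 4.1. Both $b$ and $b'$ satisfy Theorem 4.1(i). Hence $\tau_bc_b(\zeta)$ and $\tau_{b'}c_{b'}(\zeta)$ converge in probability to $J^{-1}(\zeta)$, and $\hat\rho\,\tau_b/\tau_{b'}\xrightarrow{P}1$. Potter's bounds give $\log(\tau_b/\tau_{b'})/\log(b/b')\to g$, which proves the first claim.

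Under the additional condition, $\tau_n\tau_{b'}/\tau_b^2\to1$. Therefore $\tau_n\hat\rho\,c_b(\zeta)\xrightarrow{P}J^{-1}(\zeta)$ for every $\zeta\in(0,1)$, and Slutsky's theorem completes the proof. □
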